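\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AW}{\mathit{AW}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\rOm}{\overline{\Omega}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Dold--Kan for coalgebras]{The Dold--Kan correspondence for coalgebras, comodules and Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

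\begin{abstract}
We show that normalized chains identify the homotopy theories of simplicial coalgebras and connective differential graded coalgebras over any commutative ring. The same holds for bialgebras, for Hopf algebras, and for comodules over any flat simplicial coalgebra. No connectedness, conilpotence or finiteness is assumed. Over a field we obtain Quillen equivalences for coalgebras and comodules; the first of these contradicts a published theorem. The proofs build on the weak monoidal equivalences of Schwede and Shipley.
\end{abstract}

\subjclass[2020]{18N40; 16T05, 16T15, 55U15}
\keywords{Dold--Kan equivalence, coalgebra, comodule, Hopf algebra, model category}

\maketitle

\section{Introduction}

The normalization functor $N$ is an equivalence from simplicial modules to non-negatively graded chain complexes, but it does not preserve tensor products. Schwede and Shipley~\cite{SS03} showed that this defect is harmless for the homotopy theory of rings. The shuffle map makes $N$ lax monoidal, and the adjoint comonoidal structure on the inverse functor $\Gamma$ consists of weak equivalences. They call such a pair \emph{weak monoidal}. To lift it to a Quillen equivalence of monoids, they compare $\Gamma$ with the left adjoint $L$ of $N$ on monoids, one free extension at a time. In this paper we solve the corresponding problem for structures with a comultiplication.

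By means of the Alexander--Whitney map, $N$ takes simplicial coalgebras to differential graded (dg) coalgebras. The problem is whether this is an equivalence of homotopy theories. The argument of \cite{SS03} cannot simply be dualized, because tensor products do not commute with infinite limits. Earlier positive results avoid this difficulty by connectivity hypotheses. Over a field, Sor\'e~\cite{So16} obtained a Quillen equivalence for connected coalgebras, and P\'eroux~\cite{Pe24} obtained one for comodules over a simply connected coalgebra. For Hopf algebras, the only precedent we know is Quillen's treatment of the connected, cocommutative, rational case by way of Lie algebras~\cite{Qu69}. There are also correspondences for homotopy coherent coalgebras~\cite{Pe22} and for cosimplicial rings~\cite{CC04}, but these do not decide the question for strict coalgebras.

In fact the general statement is currently regarded as false. The main theorem of \cite{So19} asserts that $N$ is not a Quillen equivalence on coalgebras. This is used in \cite{Pe22}, and it is quoted in the introduction of \cite{PRY26} as evidence that the homotopy theory of strict coalgebras depends on the point-set model. We show that the general statement is true.

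Consider a functor $F$ which preserves weak equivalences. We call $F$ a \emph{homotopy equivalence} if there is a functor in the opposite direction, also preserving weak equivalences, such that both composites are joined to the identity by finite zig-zags of natural weak equivalences. Such a functor induces equivalences of homotopy categories and of $\infty$-categorical localizations. Below, all dg objects are non-negatively graded, and a weak equivalence is a morphism which induces an isomorphism on the homotopy, respectively homology, of the underlying modules.

\begin{theorem}\label{thm-main}
Let $k$ be a commutative ring. Normalization is a homotopy equivalence in each of the following cases.
\begin{enumerate}
\item From simplicial $k$-coalgebras to dg $k$-coalgebras.
\item From simplicial $X$-comodules to dg $NX$-comodules, for every simplicial $k$-coalgebra $X$ which is flat over $k$ in each dimension.
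\item From simplicial $k$-bialgebras to dg $k$-bialgebras.
\item From simplicial Hopf algebras to dg Hopf algebras over $k$.
\end{enumerate}
If $k$ is a $\mathbb Q$-algebra, then \textup{(3)} and \textup{(4)} also hold for commutative bialgebras and commutative Hopf algebras.
\end{theorem}

Part (1) is proved in Section~\ref{sub-coalg}, part (3) in Section~\ref{sub-bialg}, part (4) and the commutative versions in Section~\ref{sub-hopf}, and part (2) in Section~\ref{sec-comod}. In part (1) the homotopy inverse is $\Gamma$. In parts (3) and (4) it is a derived form of the functor $L$ of \cite{SS03}, and in part (2) it is a cobar construction. We do not treat cocommutative objects, which $N$ does not preserve.

Over a field, the categories in (1) and (2) have model structures whose cofibrations are the injections and whose weak equivalences are as above. See \cite{GG99} for dg coalgebras, \cite{So16} (following \cite{Go95}) for simplicial coalgebras, and \cite{HKRS, Pe24} for comodules.

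\begin{corollary}\label{cor-quillen}
Over a field, $N$ is the left adjoint of a Quillen equivalence between simplicial coalgebras and dg coalgebras. For every simplicial coalgebra $X$, it is also the left adjoint of a Quillen equivalence between $X$-comodules and $NX$-comodules.
\end{corollary}

The first statement contradicts the theorem of \cite{So19} for coassociative coalgebras, which is the form in which it is quoted in \cite{Pe22, PRY26}. We have therefore kept the proof of Theorem~\ref{thm-main}~(1) short and separate from the rest. It consists of Lemma~\ref{lem-unit}, Theorem~\ref{thm-criterion} and one paragraph of Section~\ref{sub-coalg}, and it involves neither model structures nor cofree coalgebras. Example~\ref{ex-cofree} tests the corollary by an independent calculation. The failure of rigidification for connective modules, which is deduced from \cite{So19} in \cite{Pe22}, needs a different argument; we make no claim about it here.

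The method has two steps. The first applies the idea of \cite{SS03} one level higher. The adjunction $(L,N)$ is itself a monoidal pair for the tensor product of algebras, so $L$ preserves bialgebras. We compare $L$ with $\Gamma$ by a word length filtration, and this yields a right homotopy inverse to $N$. The second step deals with the adjunction counit, which does not respect comultiplications. It does respect them in simplicial dimension zero, and Illusie's d\'ecalage shows that this is enough.

As an application, we show that having an antipode is, up to weak equivalence, a condition on $H_0$ alone.

\begin{corollary}\label{cor-antipode}
Over a field, the inclusion of dg Hopf algebras into those dg bialgebras $B$ for which $H_0B$ is a Hopf algebra is a homotopy equivalence.
\end{corollary}

\noindent\textbf{Organization.}
Section~\ref{sec-ez} collects the properties of the Eilenberg--Zilber maps that we need. In Section~\ref{sec-general} we state a general criterion, Theorem~\ref{thm-criterion}, and two propositions about the functor $L$. From these we deduce parts (1), (3) and (4) of Theorem~\ref{thm-main} in Section~\ref{sec-revisited}; their proofs follow in Section~\ref{sec-proofs}. Section~\ref{sec-comod} is about comodules, and Section~\ref{sec-antipode} contains the proof of Corollary~\ref{cor-antipode}.

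Algebras are associative and unital, and coalgebras are coassociative and counital. Comodules are right comodules unless stated otherwise. Antipodes need not be bijective. `Monoidal' means lax monoidal and `comonoidal' means op-lax monoidal.

\section{Chain complexes and simplicial modules}\label{sec-ez}

In this section we review the monoidal properties of normalization and see why they do not immediately give an equivalence on coalgebras.

\subsection{The Eilenberg--Zilber maps}
Simplicial modules are tensored dimensionwise, so a simplicial coalgebra is the same as a simplicial object in coalgebras. We regard $\Gamma$ as the left adjoint of $N$. Both functors are exact and preserve sums. They are built from finite sums and natural direct summands, so they commute with additive functors. The shuffle and Alexander--Whitney maps
\[ \nabla\colon NX\ot NY\longrightarrow N(X\ot Y),\qquad \AW\colon N(X\ot Y)\longrightarrow NX\ot NY \]
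are the identity in degree zero. They have the following classical properties; see \cite[\S2.3]{SS03} for the first two, and \cite[\S17]{EM66} or \cite[\S5.4]{AM10} for the third. Here $\tau$ denotes the symmetry.
\begin{itemize}
\item[(EZ1)] Together with the isomorphism $N(k)\cong k$, the map $\nabla$ is a symmetric monoidal structure on $N$, and $\AW$ is a comonoidal structure.
\item[(EZ2)] $\AW\circ\nabla=\id$.
\item[(EZ3)] As maps $N(X\ot X')\ot N(Y\ot Y')\to N(X\ot Y)\ot N(X'\ot Y')$,
\[ \AW\circ N(1\ot\tau\ot1)\circ\nabla=(\nabla\ot\nabla)\circ(1\ot\tau\ot 1)\circ(\AW\ot\AW). \]
\end{itemize}
By (EZ1), $N$ preserves algebras, coalgebras and comodules. If $X$ and $Y$ are simplicial algebras, then $\nabla$ is an algebra map by (EZ1), and $\AW$ is an algebra map by (EZ3). So $N$ is also monoidal and comonoidal as a functor between the categories of algebras, and (EZ2) still holds there. A bialgebra is a comonoid in algebras, so $N$ preserves bialgebras.

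\subsection{Bisimplicial modules}\label{sub-bisimplicial}
For a simplicial object $E$ in chain complexes, let $|E|$ be the total complex of its normalization. The formulas for $\nabla$ and $\AW$, with Koszul signs, define natural maps between $|E|\ot|E'|$ and $|E\ot E'|$. If $E_p=X_p\ot C$ for a simplicial module $X$ and a complex $C$, then $|E|=NX\ot C$, and on such objects these maps are induced by those for $N$. Every $E$ is a quotient of a sum of such objects. Hence (EZ1) and (EZ3) hold for $|-|$, and $|-|$ takes simplicial dg bialgebras to dg bialgebras.

For a bisimplicial module $Z$ put $N_2Z=|\,[p]\mapsto N(Z_{p,\bullet})\,|$. This composite functor is monoidal and comonoidal. By the Eilenberg--Zilber--Cartier theorem~\cite[\S2]{DP61}, the shuffle formula defines a chain homotopy equivalence
\begin{equation}\label{eq-ez}
\nabla_Z\colon N_2Z\longrightarrow N(\diag Z),
\end{equation}
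which is natural, as are its inverse and the homotopies. It is the identity if $Z$ is constant in one direction. In particular, a map which is a weak equivalence for each fixed value of one of the two indices induces a weak equivalence on diagonals.

\begin{lemma}\label{lem-ez}
The transformation \eqref{eq-ez} is monoidal and comonoidal.
\end{lemma}
\begin{proof}
Every bisimplicial module is a quotient of a sum of modules of the form $Z_{p,q}=X_p\ot Y_q$, so it suffices to check the two identities on a pair of these. For such $Z$ the map $\nabla_Z$ is $\nabla\colon NX\ot NY\to N(X\ot Y)$. The monoidal and comonoidal structure maps of $N_2$ are $(\nabla\ot\nabla)(1\ot\tau\ot1)$ and $(1\ot\tau\ot1)(\AW\ot\AW)$. Compatibility with the first follows from associativity and symmetry of $\nabla$, and compatibility with the second is (EZ3). The unit conditions are clear.
\end{proof}

The \emph{total d\'ecalage}~\cite[VI.1]{Il72} of a simplicial object $X$ in any category is the bisimplicial object
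\[ (\Dec X)_{p,q}=X_{p+1+q} \]
obtained by evaluating $X$ on the ordinal sum of $[p]$ and $[q]$. Restriction to the front and back faces gives maps
\[ f\colon X_{p+1+q}\longrightarrow X_p,\qquad b\colon X_{p+1+q}\longrightarrow X_q . \]
For fixed $p$, the augmentation $f$ has the extra degeneracy $s_p$. Symmetrically, $b$ has an extra degeneracy for fixed $q$. So for a simplicial module $X$, both maps
\begin{equation}\label{eq-dec}
f,\,b\colon \diag\Dec X\longrightarrow X
\end{equation}
are weak equivalences.

\subsection{Comonoidal properties of the unit and counit}
Let $N$ be any monoidal functor, with structure map $\nabla$ and a left adjoint $\lambda$. As in \cite[\S3.2]{SS03}, the functor $\lambda$ is comonoidal. Its structure map $\widetilde\nabla\colon\lambda(C\ot D)\to\lambda C\ot\lambda D$ is determined by
\begin{equation}\label{eq-mate}
N(\widetilde\nabla)\circ\eta_{C\ot D}=\nabla\circ(\eta_C\ot\eta_D),
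\end{equation}
where $\eta$ is the adjunction unit, and similarly on the unit object. The next lemma is a counterpart of the main observation of \cite[\S2.4]{SS03}.

\begin{lemma}\label{lem-unit}
Suppose that $N$ also has a comonoidal structure $\AW$, that $\AW\circ\nabla=\id$, and that the two structure maps for the unit object are mutually inverse. Then $\eta\colon\mathrm{Id}\to N\lambda$ is comonoidal. In particular, $\eta_C$ is a map of comonoids for every comonoid $C$.
\end{lemma}
\begin{proof}
The comonoidal structure of $N\lambda$ is $\AW\circ N(\widetilde\nabla)$. Composing \eqref{eq-mate} with $\AW$ gives $\AW\circ N(\widetilde\nabla)\circ\eta_{C\ot D}=\eta_C\ot\eta_D$. The same calculation applies to the unit object.
\end{proof}

\begin{remark}
The counit $\Gamma NX\to X$ is not in general a map of coalgebras. Let $X$ be the linearization of the simplicial circle, with non-degenerate edge $e$ and degenerate edge $1$. Then $e$ is group-like in $X_1$, whereas the element of $(\Gamma NX)_1$ corresponding to $e-1$ is primitive.
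\end{remark}

\section{Equivalences of comonoids}\label{sec-general}

Here we state the general results from which Theorem~\ref{thm-main} (1), (3) and (4) follow. They are proved in Section~\ref{sec-proofs}.

\subsection{A criterion in dimension zero}
Let $\cA$ be a category with a faithful functor $U$ to $k$-modules, and let $s\cA$ be the category of simplicial objects in $\cA$. A morphism of $s\cA$ is a weak equivalence if its image under $U$ is one. No limits or colimits are required in $\cA$.

\begin{theorem}\label{thm-criterion}
Let $G$ be an endofunctor of $s\cA$, and let $\epsilon\colon UG\to U$ be a natural weak equivalence of simplicial modules. Suppose that for every $X$ the component $U(GX)_0\to UX_0$ underlies a morphism of $\cA$. Then there are an endofunctor $G'$ of $s\cA$ and natural weak equivalences
\[ GX\xleftarrow{\ \sim\ }G'X\xrightarrow{\ \sim\ }X \]
in $s\cA$.
\end{theorem}

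\subsection{The left adjoint on bialgebras}\label{sub-L}
As a functor from simplicial algebras to dg algebras, $N$ has a left adjoint $L$, called $L^{\mathrm{mon}}$ in \cite[\S3.3]{SS03}. We apply Lemma~\ref{lem-unit} to this adjunction and the tensor product of algebras. It shows that $L$ takes a dg bialgebra $B$ to a simplicial bialgebra, and that
\[ \eta\colon B\longrightarrow NLB \]
is a map of bialgebras. Let $\chi\colon\Gamma B\to LB$ be the map of simplicial modules adjoint to $\eta$. It is a map of coalgebras: by \eqref{eq-mate}, both composites $\Gamma B\to LB\ot LB$ are adjoint to $\nabla\circ(\eta\ot\eta)\circ\Delta$, and the counits agree for the same reason.

By \cite[Prop.~5.1]{SS03}, $\chi$ is a weak equivalence for cell algebras. An arbitrary cell replacement of a bialgebra need not be a bialgebra, so we use a particular resolution. It leaves degree zero unchanged, which will allow us to keep antipodes.

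\begin{definition}
A \emph{pointed bimodule} is a pair $(R,M)$, where $R$ is a $k$-algebra and $M$ is a non-negatively graded complex of $k$-central $R$-bimodules with $M_0=R$. A morphism is a chain map which is an algebra map in degree zero and respects the actions. We denote this category by $\cP$.
\end{definition}

The category $\cP$ is monoidal under the tensor product over $k$, and the forgetful functor $A\mapsto(A_0,A)$ from dg algebras to $\cP$ is strong monoidal. Its left adjoint is
\[ J(M)=T_R(M)/(1_M-1), \]
where $T_R$ is the tensor algebra over $R$ and $1_M$ is the unit of $M_0$. As a graded algebra, $J(M)=T_R(M_{>0})$; in particular $J(M)_0=R$.

\begin{proposition}\label{prop-free}
For every pointed bimodule, $\eta\colon J(M)\to NLJ(M)$ is a quasi-isomorphism, and it is an isomorphism in degree zero. In each dimension, $LJ(M)$ is generated as an algebra by the image of $\chi$.
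\end{proposition}

\begin{proposition}\label{prop-antipode}
Let $B$ be a dg bialgebra.
\begin{enumerate}
\item $B$ is a Hopf algebra if and only if $B_0$ is a Hopf algebra.
\item If $B$ is a Hopf algebra whose underlying dg algebra has the form $J(M)$, then $LB$ is a Hopf algebra in each dimension.
\end{enumerate}
\end{proposition}

\section{Chain complexes and simplicial modules, revisited}\label{sec-revisited}

\subsection{Coalgebras}\label{sub-coalg}
The functor $\Gamma$ is comonoidal, so it takes dg coalgebras to simplicial coalgebras, and it preserves weak equivalences. By Lemma~\ref{lem-unit}, the unit $C\to N\Gamma C$ is a natural isomorphism of dg coalgebras. For a simplicial coalgebra $X$, the counit $\epsilon\colon\Gamma NX\to X$ is an isomorphism of simplicial modules. The map $N\epsilon$ is inverse to $\eta_{NX}$, so it is a map of dg coalgebras. In degree zero this says that $\epsilon_0$ is a map of coalgebras. Theorem~\ref{thm-criterion}, with $\cA$ the category of coalgebras and $G=\Gamma N$, now joins $\Gamma N$ to the identity. This proves Theorem~\ref{thm-main}~(1).

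Suppose that $k$ is a field. The two categories of coalgebras are locally presentable and their colimits are formed on underlying modules, so $N$ has a right adjoint. Moreover, $N$ preserves injections and weak equivalences, and all objects are cofibrant. So $N$ is a left Quillen functor whose total derived functor is an equivalence. This proves the first statement of Corollary~\ref{cor-quillen}. The second follows in the same way from Theorem~\ref{thm-main}~(2).

\begin{example}\label{ex-cofree}
Let $k$ be a field, and let $\pi\colon S(V)\to V$ be the cofree coalgebra on a vector space $V$. The cofree dg coalgebra on $k[1]$ is the tensor coalgebra. It is fibrant and has homology $k$ in every degree $n\geq0$. The right adjoint of $N$ sends it to $S(\Gamma k[1])$, formed dimensionwise. So Corollary~\ref{cor-quillen} predicts that $\pi_nS(\Gamma k[1])\cong k$ for all $n\geq0$. We verify this directly.

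Let $1\in S(V)$ be the group-like element with $\pi(1)=0$. We claim that
\[ 0\longrightarrow k\cdot 1\longrightarrow S(V)\xrightarrow{(\pi\ot\id)\Delta}V\ot S(V)\longrightarrow0 \]
is exact. The common kernel of the maps $S(V)\to V^{\ot n}$, $n\geq0$, is a coideal inside $\ker\pi$, so it vanishes by the universal property. This gives exactness in the middle. For surjectivity, let $S(V)'$ be a second copy of $S(V)$. Extend the coalgebra structure of $S(V)$ to $S(V)\oplus S(V)'$ by
\[ \Delta(c')=1\ot c'+\sum (c_{(1)})'\ot c_{(2)},\qquad \varepsilon(c')=0 . \]
Given $v\in V$, extend $\pi$ by $c'\mapsto\varepsilon(c)v$. The resulting coalgebra map to $S(V)$ is the identity on $S(V)$, and it sends $c'$ to a preimage of $v\ot c$.

The sequence is naturally split by the counit. For $V=\Gamma k[1]$, the K\"unneth theorem therefore gives $\pi_*S(V)\cong k\oplus\pi_{*-1}S(V)$, with $k$ in degree zero. This is the predicted answer.
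\end{example}

\subsection{Bialgebras}\label{sub-bialg}
The left adjoint of a strong monoidal functor is comonoidal, and the unit and counit of the adjunction are comonoidal transformations~\cite{Ke74}. So the adjunction between $\cP$ and dg algebras lifts to comonoids, and $QB=J(B)$ defines a comonad on dg bialgebras. Its standard resolution $Q^{\bullet+1}B\to B$ is an augmented simplicial dg bialgebra. It has an extra degeneracy in $\cP$, hence on underlying complexes. In chain degree zero the augmentation is an isomorphism. We define a simplicial bialgebra by
\[ KB=\diag\bigl([p]\mapsto LQ^{p+1}B\bigr). \]
There are natural maps
\begin{equation}\label{eq-zigzag}
B\longleftarrow|Q^{\bullet+1}B|\xrightarrow{\ |\eta|\ }|NLQ^{\bullet+1}B|\xrightarrow{\ \nabla\ }NKB .
\end{equation}
They are maps of dg bialgebras by Section~\ref{sub-L} and Lemma~\ref{lem-ez}. The first is a quasi-isomorphism because of the extra degeneracy, the second by Proposition~\ref{prop-free}, and the third by \eqref{eq-ez}. All three are isomorphisms in degree zero. Thus $K$ preserves weak equivalences, and $NK$ is joined to the identity.

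Now let $X$ be a simplicial bialgebra and $B=NX$. The augmentation and the adjunction counit give a natural map of simplicial algebras
\[ \epsilon\colon KNX\longrightarrow LNX\longrightarrow X . \]
By naturality of \eqref{eq-ez} and the triangle identity, the composite
\[ |Q^{\bullet+1}B|\longrightarrow NKB\xrightarrow{\ N\epsilon\ }B \]
is the augmentation. Hence $\epsilon$ is a weak equivalence. In degree zero, both the first map and the composite are isomorphisms of bialgebras, so $\epsilon_0$ is a map of bialgebras. Theorem~\ref{thm-criterion} applies to $G=KN$, and this proves Theorem~\ref{thm-main}~(3).

\subsection{Hopf algebras and the commutative case}\label{sub-hopf}
Hopf algebras form a full subcategory of bialgebras. By Proposition~\ref{prop-antipode}~(1), $N$ preserves them. If $B$ is a dg Hopf algebra, then so are all $Q^{p+1}B$ and all terms of \eqref{eq-zigzag}, since they agree with $B$ in degree zero. By Proposition~\ref{prop-antipode}~(2), $KB$ is a simplicial Hopf algebra. So the argument of Section~\ref{sub-bialg} applies with $\cA$ the category of Hopf algebras. This proves Theorem~\ref{thm-main}~(4).

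Suppose that $k$ is a $\mathbb Q$-algebra. Since $\nabla$ is symmetric, $N$ and $|-|$ preserve commutativity. Let $L$ now be the left adjoint of $N$ on commutative algebras. In the definition of $\cP$ take $R$ to be commutative and $M$ to be a complex of $R$-modules, and in the definition of $J$ use the graded symmetric algebra. We prove Propositions~\ref{prop-free} and~\ref{prop-antipode} in this setting as well. The deductions above are then unchanged, and they give the last sentence of Theorem~\ref{thm-main}.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-criterion}}
Let $cA$ denote the constant simplicial object on $A\in\cA$. In dimension $n$, the map $\epsilon_{cA}$ is the composite of a vertex operator $G(cA)_n\to G(cA)_0$ with the component of $\epsilon_{cA}$ in dimension zero. So it underlies a morphism of $\cA$. Since $U$ is faithful, these morphisms form a map $G(cA)\to cA$ in $s\cA$ which is natural in $A$.

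For $X\in s\cA$, let $D_pX=(\Dec X)_{p,\bullet}\in s\cA$, and put
\[ G'X=\diag\bigl([p]\mapsto G(D_pX)\bigr). \]
The back and front face maps give morphisms in $s\cA$
\[ GX\xleftarrow{\ Gb\ }G(D_pX)\xrightarrow{\ Gf\ }G(cX_p)\longrightarrow cX_p , \]
natural in $[p]$ and in $X$. Taking diagonals, we obtain $GX\leftarrow G'X\to X$. By naturality of $\epsilon$, the following diagram of underlying simplicial modules commutes:
\[ \begin{array}{ccccc}
GX&\longleftarrow&G'X&\longrightarrow&X\\[3pt]
{\scriptstyle\epsilon}\big\downarrow&&\big\downarrow&&\big\|\\[3pt]
X&\xleftarrow{\ b\ }&\diag\Dec X&\xrightarrow{\ f\ }&X .
\end{array} \]
The middle vertical map is the diagonal of the weak equivalences $\epsilon_{D_pX}$, so it is a weak equivalence. The lower maps are the weak equivalences \eqref{eq-dec}. Hence the upper maps are weak equivalences. \qed

\subsection{Proof of Proposition~\ref{prop-free}}
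This is the free extension step in the proof of \cite[Prop.~5.1]{SS03}, carried out in $R$-bimodules. Splittings take the place of cofibrancy.

Let $Y$ be a simplicial algebra. An algebra map $J(M)\to NY$ amounts to an algebra map $R\to Y_0$ together with an extension to a map $M\to NY$ of complexes of $R$-bimodules. The shuffle product with an element of degree zero is induced by dimensionwise multiplication with its degeneracies. So such an extension is the same as a map $\Gamma M\to Y$ of simplicial $R$-bimodules which extends $cR\to Y$. Therefore
\[ LJ(M)=T_R(\Gamma M)/(1_M-1), \]
formed dimensionwise. This algebra is generated by $\Gamma M$, hence by the image of $\chi$. In dimension zero it equals $R$, and $\eta$ is the identity there.

Put $\overline M=M/R$, and filter $J(M)$ and $LJ(M)$ by word length. The bimodule maps $R\to M$ and $cR\to\Gamma M$ are split in each degree. So the $n$-th filtration quotients are $\overline M^{\,\ot_Rn}$ and $(\Gamma\overline M)^{\ot_Rn}$. Since $\eta$ is multiplicative, it preserves the filtrations, and on the quotients it induces the iterated shuffle maps
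\begin{equation}\label{eq-gr}
\overline M^{\,\ot_Rn}\longrightarrow N\bigl((\Gamma\overline M)^{\ot_Rn}\bigr).
\end{equation}

For simplicial $R$-bimodules $Y$ and $Y'$, apply \eqref{eq-ez} to $Z_{p,q}=Y_p\ot_RY'_q$. This shows that $NY\ot_RNY'\to N(Y\ot_RY')$ is a chain homotopy equivalence. By naturality, its inverse and the homotopies are bimodule maps. Such equivalences are preserved by tensoring over $R$, so \eqref{eq-gr} is a chain homotopy equivalence by induction on $n$. The filtrations are exhaustive and start at $n=0$. Hence $\eta$ is a quasi-isomorphism.

In the commutative case the same argument identifies $LJ(M)$ with the corresponding quotient of the symmetric algebra. The map on filtration quotients is obtained from the equivariant map \eqref{eq-gr} by taking $\Sigma_n$-coinvariants. This is an exact functor when $k$ is a $\mathbb Q$-algebra. \qed

\subsection{Proof of Proposition~\ref{prop-antipode}}
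We use the following form of an argument of Takeuchi~\cite{Ta71}. We write $*$ for convolution and $\mathbf 1$ for its unit.

\begin{lemma}\label{lem-takeuchi}
Let $A$ be a bialgebra, possibly graded. Let $F_0\subset F_1\subset\cdots$ be an exhaustive filtration by submodules such that $\Delta(F_m)$ lies in the image of $\bigoplus_{i+j=m}F_i\ot F_j$. If some convolution invertible map $e\colon A\to A$ is the identity on $F_0$, then $A$ has an antipode.
\end{lemma}
\begin{proof}
The map $u=e^{-1}*(e-\id)$ vanishes on $F_0$. By induction, $u^{*(m+1)}$ vanishes on $F_m$. So $\sum_{m\geq0}u^{*m}$ is defined, and it is a two-sided inverse of $\mathbf 1-u=e^{-1}*\id$. Hence $\id$ is invertible.
\end{proof}

Suppose that $H$ is a Hopf algebra with antipode $S$, that $\rho\colon A\to H$ is a coalgebra map, and that $\iota\colon H\to A$ is an algebra map. Then $e=\iota\rho$ is convolution invertible, with inverse $\iota S\rho$. We use this choice of $e$ in both parts.

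\medskip
(1) An antipode of $B$ restricts to one of $B_0$. For the converse, filter $B$ by degree, and let $\rho$ and $\iota$ be the projection onto and the inclusion of $B_0$. The lemma gives an antipode of the underlying graded bialgebra. It is the inverse of the cycle $\id$ in the convolution dg algebra $\Hom(B,B)$. So it is itself a cycle, that is, a chain map.

\medskip
(2) Let $B_{\leq m}$ be the subcomplex of elements of degree at most $m$. The comultiplication maps it into the image of $\bigoplus_{i+j=m}B_{\leq i}\ot B_{\leq j}$. Since $\Gamma$ is exact and $\widetilde\nabla$ is natural, the comultiplication of $\Gamma B$ maps $\Gamma(B_{\leq m})$ into the image of $\bigoplus_{i+j=m}\Gamma(B_{\leq i})\ot\Gamma(B_{\leq j})$.

Fix $n$ and put $A=(LB)_n$. Let $F_m\subset A$ be spanned by the products
\[ \chi(x_1)\cdots\chi(x_r),\qquad x_i\in\Gamma(B_{\leq m_i})_n,\quad m_1+\dots+m_r\leq m . \]
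This filtration is exhaustive by Proposition~\ref{prop-free}. It is compatible with $\Delta$ as in Lemma~\ref{lem-takeuchi}, because $\chi$ is a coalgebra map and $\Delta$ is multiplicative. Again by Proposition~\ref{prop-free}, $H=(LB)_0$ is isomorphic to the Hopf algebra $B_0$. The submodule $F_0$ is the image of the degeneracy $\iota\colon H\to A$. Let $\rho\colon A\to H$ be a vertex operator. Then $\rho\iota=\id$, so $e=\iota\rho$ is the identity on $F_0$ and the lemma applies. The commutative case is identical. \qed

\section{Some comodule theory}\label{sec-comod}

In this section we prove Theorem~\ref{thm-main}~(2). Theorem~\ref{thm-criterion} does not apply, since its zig-zag would change the coalgebra. Instead we use the d\'ecalage as a bicomodule. Throughout, $X$ is a dimensionwise flat simplicial coalgebra and $C=NX$, so $C$ is degreewise flat.

\subsection{A reduced cobar construction}
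Let $M$ be a right and $P$ a left dg $C$-comodule. The cobar complex, formed with direct sums, is
\[ \Omega(M,P)=\bigoplus_{s\geq0}\,(M\ot C^{\ot s}\ot P)[-s]. \]
Its differential is $\partial=\delta+(-1)^sd$, where $\delta$ is the alternating sum of the cofaces and $d$ is the internal differential. This complex has terms of negative degree, so we pass to a subcomplex, dual to Chen's reduced bar construction~\cite{Ch76}. Let $\Omega^+$ be the graded submodule $\bigoplus_s(M\ot C_{>0}^{\ot s}\ot P)[-s]$, and put
\[ \rOm(M,P)=\{x\in\Omega^+\mid\partial x\in\Omega^+\}. \]
This is a non-negatively graded complex. It contains the cotensor product of $M$ and $P$, which is the kernel of $\delta$ on the summand $s=0$.

As a graded module, $\rOm(M,P)$ is the kernel of $\partial\colon\Omega^+\to\Omega/\Omega^+$. The only structure of $P$ which enters this map is the component $P\to C_0\ot P$ of the coaction. So this graded module is an additive functor of the graded $C_0$-comodule $P$, and it commutes with filtered colimits. We record three consequences.
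\begin{itemize}
\item[(a)] $\rOm(M,-)$ preserves those short exact sequences which split as graded $C_0$-comodules.
\item[(b)] $\rOm(M,-)$ commutes with the passage from a simplicial dg comodule to the total complex of its normalization.
\item[(c)] $\rOm(M,P\ot V)=\rOm(M,P)\ot V$ for every complex $V$ of flat modules. Hence $\rOm(M,-)$ preserves colinear chain homotopies. It also takes $(C,D)$-bicomodules to $D$-comodules, for every degreewise flat dg coalgebra $D$.
\end{itemize}

\begin{lemma}\label{lem-cobar}
The coaction $\rho\colon M\to\rOm(M,C)$ is a quasi-isomorphism of $C$-comodules.
\end{lemma}
\begin{proof}
The coaction is a colinear chain map into the cotensor product. Applying the counit to the last tensor factor gives a chain map $r\colon\Omega(M,C)\to M$, supported on $s=0$. With the sign $(-1)^s$, the same operation gives a map $h$ from the $s$-th summand to the $(s-1)$-st; put $h=0$ for $s=0$. The counit identities give $\partial h+h\partial=\id-\rho r$. The map $h$ preserves $\Omega^+$. If $x\in\rOm(M,C)$, then $\partial hx=x-\rho rx-h\partial x$ lies in $\Omega^+$. So $h$ restricts to $\rOm(M,C)$. Since $r\rho=\id$, the lemma follows.
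\end{proof}

\subsection{The d\'ecalage as a bicomodule}
From now on let $P=N_2(\Dec X)$. This is a dg coalgebra with coalgebra maps $f,b\colon P\to C$. We make it a $(C,C)$-bicomodule, using $f$ on the left and $b$ on the right. For $z\in X_m$, write $\Delta z=\sum z'\ot z''$, and write $z[i,j]$ for the face with vertices $i,\dots,j$. If $z$ has bidegree $(p,q)$, so that $m=p+1+q$, then the left and right coactions are
\begin{equation}\label{eq-coactions}
z\mapsto\sum_{i=0}^{p}\sum z'[0,i]\ot z''[i,m],\qquad z\mapsto\sum_{i=p+1}^{m}\sum z'[0,i]\ot z''[i,m].
\end{equation}

\begin{lemma}\label{lem-dec}
The left colinear map $f\colon P\to C$ has the following properties.
\begin{enumerate}
\item It has a section $\sigma$ which is a map of dg bicomodules.
\item It induces a quasi-isomorphism $\rOm(M,P)\to\rOm(M,C)$ for every $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x\in X_n$ put $\sigma x=\sum_{p=0}^ns_px$, with $s_px$ in bidegree $(p,n-p)$. We have $s_ps_j=s_js_{p-1}$ for $j<p$ and $s_ps_j=s_{j+1}s_p$ for $j\geq p$. So $\sigma$ passes to normalized chains. The component of $d\sigma x$ in bidegree $(p,n-1-p)$ is
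\[ \sum_{i=0}^{p+1}(-1)^id_is_{p+1}x+\sum_{i=p}^{n}(-1)^id_{i+1}s_px=\sum_{i=0}^n(-1)^is_pd_ix , \]
because the last term of the first sum cancels the first term of the second. Hence $\sigma$ is a chain map. Only the summand $p=n$ survives under $f$, so $f\sigma=\id$. By \eqref{eq-coactions}, the two coactions send $\sigma x$ to
\[ \sum_{i\leq p}\sum x'[0,i]\ot s_{p-i}(x''[i,n])\qquad\text{and}\qquad\sum_{p\leq i}\sum s_p(x'[0,i])\ot x''[i,n], \]
where $i$ and $p$ both range from $0$ to $n$. These are $(1\ot\sigma)\Delta_Cx$ and $(\sigma\ot1)\Delta_Cx$.

(2) Filter $P$ by the first index $p$, and filter $C$ by degree. These are filtrations by left dg subcomodules, and they split as graded $C_0$-comodules. On the $p$-th quotients, $C$ coacts through $C_0$, by $z\mapsto\sum z'[0,0]\ot z''$. Up to a shift, the map which $f$ induces on these quotients comes from the augmented simplicial module
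\[ [q]\longmapsto X_{p+1+q}\Big/\sum_{j<p}\operatorname{im}s_j,\qquad q\geq-1 . \]
The extra degeneracy $s_p$ passes to this quotient, and it is $C_0$-colinear because it does not change the initial vertex. So $f$ is a colinear chain homotopy equivalence on each filtration quotient. The claim follows from (a) and (c), by induction on $p$ and passage to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}~(2)]
Let $P_q=N((\Dec X)_{\bullet,q})$. This is a dg coalgebra with coalgebra maps $f\colon P_q\to C$ and $b\colon P_q\to X_q$, and hence a $(C,X_q)$-bicomodule. For a dg $C$-comodule $M$, define
\[ Z(M)_{p,q}=\Gamma\bigl(\rOm(M,P_q)\bigr)_p,\qquad K_XM=\diag Z(M). \]
By (c), $Z(M)$ is a comodule over $X$, viewed as a bisimplicial coalgebra which is constant in $p$. So $K_XM$ is a simplicial $X$-comodule. By (b), $N_2Z(M)=\rOm(M,P)$ as $C$-comodules. Consider the natural maps
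\[ M\xrightarrow{\ \rho\ }\rOm(M,C)\xrightarrow{\ \sigma_*\ }\rOm(M,P)=N_2Z(M)\xrightarrow{\ \nabla\ }NK_XM . \]
They are colinear quasi-isomorphisms, by Lemma~\ref{lem-cobar}, Lemma~\ref{lem-dec}, and Lemma~\ref{lem-ez} with \eqref{eq-ez}. Hence $K_X$ preserves weak equivalences, and $NK_X$ is joined to the identity.

Now let $Y$ be a simplicial $X$-comodule. Then $N((\Dec Y)_{\bullet,q})$ is a $P_q$-comodule, and its front face map to $NY$ is colinear over $f\colon P_q\to C$. The coaction followed by the front face map gives
\[ \alpha_q\colon N((\Dec Y)_{\bullet,q})\longrightarrow NY\ot P_q . \]
By coassociativity, $\alpha_q$ lands in the cotensor product over $C$, and hence in $\rOm(NY,P_q)$. It is also $X_q$-colinear, where $X_q$ coacts through $b$. Applying $\Gamma$ gives a map $\alpha\colon\Dec Y\to Z(NY)$. We obtain natural maps of simplicial $X$-comodules
\[ Y\xleftarrow{\ b\ }\diag\Dec Y\xrightarrow{\ \diag\alpha\ }K_XNY . \]
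The left one is a weak equivalence by \eqref{eq-dec}. For the right one, it suffices by \eqref{eq-ez} to consider $N_2\alpha$. We have
\[ f_*\circ N_2\alpha=\rho\circ f\colon\ N_2(\Dec Y)\longrightarrow\rOm(NY,C). \]
Here $f_*$, $\rho$ and $f$ are quasi-isomorphisms, by Lemma~\ref{lem-dec}, Lemma~\ref{lem-cobar} and \eqref{eq-dec}. So $N_2\alpha$ is a quasi-isomorphism as well.
\end{proof}

\section{Bialgebras with an antipode up to homotopy}\label{sec-antipode}

In this section $k$ is a field, and we prove Corollary~\ref{cor-antipode}. Theorem~\ref{thm-main} moves the question to simplicial bialgebras, where an antipode can be adjoined one dimension at a time. The argument is a linear analogue of the group completion of free simplicial monoids in \cite{DK80}.

Call an algebra map $A\to A'$ a \emph{homological epimorphism} if multiplication $A'\ot^{\mathbb L}_AA'\to A'$ is a quasi-isomorphism. Such maps are closed under composition and sequential colimits. We use the following facts about the universal localization $A\to A'$ at a set of square matrices; see \cite{BD78} and \cite[Ch.~4]{Sc85}. One has $A'\ot_AA'\cong A'$ and $\Tor^A_1(A',A')=0$, and $A'$ is hereditary if $A$ is. So a universal localization of a hereditary algebra is a homological epimorphism.

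Let $\mathcal H$ be the Hopf envelope, that is, the left adjoint to the inclusion of Hopf algebras into bialgebras \cite{Ta71, Ma88}.

\begin{lemma}\label{lem-envelope}
If a bialgebra $A$ is free as an algebra, then $A\to\mathcal HA$ is a homological epimorphism.
\end{lemma}
\begin{proof}
Let $A$ be any bialgebra. It is the union of its finite dimensional subcoalgebras $D$. So an algebra map $A\to E$ is convolution invertible if and only if its restriction to each $D$ is a unit of $D^*\ot E$. This holds exactly when left multiplication by that element is an automorphism of the free right $E$-module $D^*\ot E$. Hence there is an initial convolution invertible algebra map $j\colon A\to A^{(1)}$, and it is a universal localization.

The map $(j\ot j)\Delta$ is the convolution product of the invertible maps $a\mapsto j(a)\ot1$ and $a\mapsto1\ot j(a)$. So $\Delta$ extends uniquely to $A^{(1)}$, and so does the counit. By uniqueness, $A^{(1)}$ is a bialgebra. Iterate this construction, and let $A^{(\infty)}$ be the colimit. Each map $A^{(i)}\to A^{(\infty)}$ is convolution invertible, so $A^{(\infty)}$ has an antipode. A bialgebra map to a Hopf algebra is convolution invertible, so it extends uniquely over each stage. Thus $A^{(\infty)}=\mathcal HA$. A free algebra is hereditary, and the lemma follows.
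\end{proof}

\begin{proposition}\label{prop-completion}
Let $X$ be a simplicial bialgebra which is free as an algebra in each dimension. If $\pi_0X$ is a Hopf algebra, then the map from $X$ to its dimensionwise Hopf envelope $Y=\mathcal HX$ is a weak equivalence.
\end{proposition}
\begin{proof}
Both $\pi_0\mathcal H$ and $\mathcal H\pi_0$ are left adjoint to the functor which views a Hopf algebra as a constant simplicial bialgebra. So $\pi_0X\to\pi_0Y$ is an isomorphism.

By Lemma~\ref{lem-envelope}, the map of two-sided bar constructions $\mathrm{Bar}(Y,X,X)\to\mathrm{Bar}(Y,X,Y)$ is a weak equivalence in each dimension of $X$, hence on diagonals. Let $Z$ be the mapping cone of $X\to Y$ in simplicial left $X$-modules. Then $\mathrm{Bar}(Y,X,Z)$ has trivial homotopy groups. Suppose that $\pi_mZ$ is the lowest non-zero homotopy group of $Z$. The spectral sequence of the bar filtration gives
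\[ \pi_m\mathrm{Bar}(Y,X,Z)\cong\pi_0Y\ot_{\pi_0X}\pi_mZ\cong\pi_mZ, \]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-antipode}]
The condition on $H_0$, or on $\pi_0$, is invariant under weak equivalence. So the homotopy equivalence of Theorem~\ref{thm-main}~(3) restricts to the bialgebras which satisfy it. By Theorem~\ref{thm-main}~(4), it is therefore enough to prove the simplicial version of the corollary.

The tensor algebra on a coalgebra is a bialgebra, and this defines a comonad $T$ on bialgebras. For a simplicial bialgebra $X$ put $X'=\diag T^{\bullet+1}X$. Then $X'$ is dimensionwise free as an algebra, and the augmentation $X'\to X$ is a weak equivalence. If $\pi_0X$ is a Hopf algebra, then Proposition~\ref{prop-completion} gives natural weak equivalences
\[ X\longleftarrow X'\longrightarrow\mathcal HX' . \]
If $X$ is a simplicial Hopf algebra, then the augmentation extends to a natural map $\mathcal HX'\to X$ of simplicial Hopf algebras, which is a weak equivalence by the two-out-of-three property. So $X\mapsto\mathcal HX'$ is a homotopy inverse to the inclusion.
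\end{proof}

\begin{thebibliography}{PRY26}

\bibitem[AM10]{AM10} M.~Aguiar and S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series \textbf{29}, Amer. Math. Soc., 2010.

\bibitem[BD78]{BD78} G.~M.~Bergman and W.~Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem[CC04]{CC04} J.~L.~Castiglioni and G.~Corti\~nas, \emph{Cosimplicial versus DG-rings: a version of the Dold--Kan correspondence}, J. Pure Appl. Algebra \textbf{191} (2004), 119--142.

\bibitem[Ch76]{Ch76} K.-T.~Chen, \emph{Reduced bar constructions on de Rham complexes}, in: Algebra, topology, and category theory, Academic Press, 1976, 19--32.

\bibitem[DP61]{DP61} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem[DK80]{DK80} W.~G.~Dwyer and D.~M.~Kan, \emph{Simplicial localizations of categories}, J. Pure Appl. Algebra \textbf{17} (1980), 267--284.

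\bibitem[EM66]{EM66} S.~Eilenberg and J.~C.~Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem[GG99]{GG99} E.~Getzler and P.~Goerss, \emph{A model category structure for differential graded coalgebras}, Preprint (1999).

\bibitem[Go95]{Go95} P.~Goerss, \emph{Simplicial chains over a field and $p$-local homotopy theory}, Math. Z. \textbf{220} (1995), 189--223.

\bibitem[HKRS]{HKRS} K.~Hess, M.~K\c{e}dziorek, E.~Riehl and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

\bibitem[Il72]{Il72} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. \textbf{283}, Springer, 1972.

\bibitem[Ke74]{Ke74} G.~M.~Kelly, \emph{Doctrinal adjunction}, in: Category Seminar, Lecture Notes in Math. \textbf{420}, Springer, 1974, 257--280.

\bibitem[Ma88]{Ma88} Yu.~I.~Manin, \emph{Quantum groups and non-commutative geometry}, CRM, Montr\'eal, 1988.

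\bibitem[P\'e22]{Pe22} M.~P\'eroux, \emph{Coalgebras in the Dwyer--Kan localization of a model category}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2006.09407.

\bibitem[P\'e24]{Pe24} M.~P\'eroux, \emph{A monoidal Dold--Kan correspondence for comodules}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem[PRY26]{PRY26} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, Preprint (2026), arXiv:2601.03101.

\bibitem[Qu69]{Qu69} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem[Sc85]{Sc85} A.~H.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Series \textbf{92}, Cambridge Univ. Press, 1985.

\bibitem[SS03]{SS03} S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal model categories}, Algebr. Geom. Topol. \textbf{3} (2003), 287--334.

\bibitem[So16]{So16} W.~H.~B.~Sor\'e, \emph{The Dold--Kan correspondence and coalgebra structures}, J. Homotopy Relat. Struct. \textbf{11} (2016), 67--96; also Dissertation, Universit\"at Hamburg, 2010.

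\bibitem[So19]{So19} W.~H.~B.~Sor\'e, \emph{On a Quillen adjunction between the categories of differential graded and simplicial coalgebras}, J. Homotopy Relat. Struct. \textbf{14} (2019), 91--107.

\bibitem[Ta71]{Ta71} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\end{thebibliography}

\end{document}
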